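# Asymptotic variance reduction at bounded cost for bacterial chemotaxis and diffusive slow–fast models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bacterium tumbles about $\epsilon^{-2}$ times while it travels a macroscopic distance, and a direct particle simulation pays for every tumble. We construct unbiased Monte Carlo estimators whose expected cost is bounded independently of $\epsilon$. For the model with internal state, including regimes where the memory time diverges, we estimate the deviation from the Keller–Segel limit with a variance that vanishes with $\epsilon$. For symmetric velocity laws the rate is sharp. This solves, for smooth data, the problem posed by Rousset and Samaey of combining asymptotic variance reduction with a cost independent of $\epsilon$. We also treat general slow–fast models in the diffusive scaling, known only through a time-stepper. For these, the remainder of the homogenization expansion at any order $k$ has an unbiased estimator with variance $O(\epsilon^{2k})$ and expected cost $O(1)$. No ellipticity is needed, and the constants do not depend on the dimension.

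## 1. Introduction

Swimming bacteria alternate straight runs with brief reorientations. They steer by letting an intracellular memory of the chemoattractant modulate their turning rate [1]. When a run covers a small fraction $\epsilon$ of the length scale of the chemoattractant, the population follows a Keller–Segel equation on times of order $\epsilon^{-2}$ [2]. The finer effects of the internal dynamics are contained in the small deviation from this limit.

This deviation is expensive to compute for two reasons: many particles are needed to resolve it, and each particle costs $\epsilon^{-2}$ operations. Rousset and Samaey [3] addressed the first difficulty by coupling each bacterium to a simpler one, which makes the variance vanish with $\epsilon$. They left open the construction of a scheme whose cost is also independent of $\epsilon$. Consider a deviation of order $\epsilon^2$, to be computed with fixed relative accuracy. Direct simulation needs $\epsilon^{-6}$ operations, and the variance bound of [3] leads to $\epsilon^{-4}$. The method of this paper needs $O(1)$.

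There are two main results.

- **General slow–fast models (Theorem 4.2).** We consider smooth Markov chains with a contracting fast variable, fully coupled to a slow variable in the diffusive scaling. Smooth observables have unbiased estimators with cost and variance bounded uniformly in $\epsilon$. So does each coefficient of their expansion in $\epsilon$, and the remainder of order $k$ is estimated with variance $O(\epsilon^{2k})$ at the same cost. The algorithm only calls the microscopic time-stepper, with several parameter values and common random numbers. Accuracy $\eta$ thus costs $O(\eta^{-2})$ uniformly in $\epsilon$, which is optimal.
- **Bacteria with internal state (Theorem 5.1).** Let the memory time be of order $\epsilon^{\alpha-1}$, for any $\alpha\in(0,1]$. The deviation from the Keller–Segel limit has an unbiased estimator with cost $O(1)$ and variance $O(\epsilon^2)$. In the symmetric case the variance is $O(\epsilon^{2+2\alpha})$. No grid is used.

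Asymptotic-preserving particle schemes for kinetic equations [4] allow large time steps, at the price of a bias. Multilevel corrections reduce this bias [5, 6, 7], and [5] obtains the complexity $O(\eta^{-2}\log^2\eta)$ for a given $\epsilon$. These works have no internal state, and [6] identifies the dependence of the cost on the collision rate as the main remaining obstacle. A grid scheme for a two-stream model with internal state is given in [8]. Equation-free and heterogeneous multiscale methods [9, 10] target the limit dynamics, so they keep a modelling error at fixed $\epsilon$. Uniformly accurate, but biased, schemes exist for particular diffusion approximation problems [11]. To our knowledge, no earlier method in the diffusive scaling combines zero bias, bounded cost and vanishing variance.

We use several known ideas. Randomized telescoping sums come from multilevel and unbiased Monte Carlo [12, 13], and their use for contracting chains from [14]. Running a simulator with an enlarged small parameter is discussed in [15]. Placing a local correction at a random time, and nesting such corrections, is the idea behind the random grids of Alfonsi and Bally [16]. Correctors, block diagonalization and memory expansions are classical [17, 18, 19]. The new step is an exact identity between the simulator at parameters $\delta$ and $2\delta$, which needs no coupling of their trajectories. Applying the resulting multilevel scheme to itself then removes the dependence of the cost on $\epsilon$.

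Section 2 presents the models and Section 3 the numerical method. Section 4 analyzes the general case. Section 5 treats bacteria with internal state and discusses sharpness. Section 6 concludes, and two technical lemmas are proved in the appendix.

## 2. Particle-based models

### 2.1. Bacteria with internal state

A bacterium has a position $X_t\in\mathbb R^d$, a direction $V_t\in\mathbb S^{d-1}$ and an internal state $Y_t\in\mathbb R^{d'}$. Given a signal $S:\mathbb R^d\to\mathbb R^{d'}$, they evolve by
$$
\dot X_t=\epsilon V_t,\qquad \dot Y_t=F_\epsilon(Y_t,S(X_t)).
$$
At rate $\lambda(Z_t)$, where $Z_t=S(X_t)-Y_t$, the direction is redrawn from a centered law $\mathcal M$. The initial state may be random.

### 2.2. Asymptotic regime and advection-diffusion limit

**Assumption 2.1.** Let $\alpha\in(0,1]$ and $\theta=\epsilon^{\alpha-1}$. The following hold uniformly in $\epsilon\in(0,1]$.

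1. We have $\dot Z=\epsilon\nabla S(X)V-\tau^{-1}Z+\theta^{-1}h(X,Z)$, where $h(x,0)=0$ and $\nabla_zh(x,0)=0$. The matrix $\tau=\tau_\epsilon$ satisfies $\|e^{-t\tau^{-1}}\|\le Ce^{-t/(C\theta)}$ for $t\geq0$.
2. We have $\sup_{t\ge0}|Z_t|\le C\epsilon^\alpha$ almost surely.
3. The functions $\nabla S$, $h$ and $\lambda$ are smooth. They and all their derivatives are bounded, uniformly in $x$ and for $z$ in bounded sets. Moreover $0<\lambda_{\min}\le\lambda\le\lambda_{\max}$. We write $\lambda_0=\lambda(0)$ and $b=-\nabla\lambda(0)$.

Items 1 and 2 are the setting of [3, Section 2.2], where $\alpha$ is called $\delta$. We require more smoothness than [3], but impose no relation between $\alpha$ and the order of the nonlinearity of $\lambda$.

The Keller–Segel approximation [2] is the diffusion $X^0$, started at $X_0$, with generator
$$
L=\lambda_0^{-1}\big(D:\nabla^2+A_\epsilon D\nabla\big),\qquad A_\epsilon=b^T(\lambda_0+\tau^{-1})^{-1}\nabla S,\qquad D=\int v\otimes v\,\mathcal M(dv). \tag{2.1}
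$$

### 2.3. General slow–fast model

Let $\mathcal X=\mathbb R^d\times\mathbb W$, where $\mathbb W$ is a closed convex subset of the unit ball of $\mathbb R^m$. For $\xi=(x,w)\in\mathcal X$, $\delta\in[0,1]$ and a random input $U$, a *time-stepper* returns
$$
\Phi_\delta(\xi,U)=\big(x+\delta\,a(\delta,\xi,U),\ g(\delta,\xi,U)\big)\in\mathcal X .
$$
Iterating it with independent inputs gives a chain $\Xi_n=(X_n,W_n)$, with transition operator $P_\delta f(\xi)=\mathbb Ef(\Phi_\delta(\xi,U))$. We wish to compute $P_\epsilon^n\varphi(\xi)$ for $n\le T/\epsilon^2$ and $\varphi\in C_b^\infty(\mathcal X)$.

**Assumption 2.2.**

1. The maps $a$ and $g$ are smooth in $(\delta,\xi)$. For every $j\ge0$, their derivatives of order $j$ are bounded in operator norm by a variable $M_j(U)$ with finite moments of all orders.
2. We have $\|\partial_wg\|\le\rho(U)\le1$, with $\mathbb E\rho(U)<1$.
3. Let $\mu_x$ be the invariant law of the fast variable when $\delta=0$. Then $\int\mathbb E\,a(0,x,w,U)\,\mu_x(dw)=0$ for every $x$.

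By item 2, the chain at $\delta=0$ converges to a unique invariant law $\mu_x$ [20]. We set $\Pi f(x)=\int f(x,w)\,\mu_x(dw)$, so that $P_0\Pi=\Pi P_0=\Pi$.

**Remark 2.3 (Conventions).** One unit of cost is a call to the time-stepper or to $\varphi$, an elementary operation on real numbers, or a random draw. Inputs $U$ may be reused. In Sections 3 and 4, constants depend only on $T$, on $\mathbb E\rho$, on the moments of the $M_j$, and on the orders of derivatives and expansions involved. They do not depend on $\delta$, $n$, $d$ or $m$.

## 3. Numerical method

### 3.1. Randomized operators

For a random function $\hat f$ on $\mathcal X$ with smooth realizations, let
$$
|\hat f|_r=\max_{j\le r}\ \sup_{\xi\in\mathcal X,\ |e_i|\le1}\big\|\nabla^j\hat f(\xi)[e_1,\dots,e_j]\big\|_{L^2(\mathbb P)} .
$$

**Definition 3.1.** A family of linear operators $A$ on $C_b^\infty(\mathcal X)$ has *size* $\mathsf s$ and *cost* $\mathsf c\geq 1$ if there are random operators
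$$
\hat Af(\xi)=\sum_{i=1}^{\nu}\zeta_i(\xi)\,f(\Psi_i(\xi))
$$
with the following properties.

1. $\mathbb E\hat Af=Af$.
2. $|\hat A\hat f|_r\le C_r\,\mathsf s\,|\hat f|_{r+\ell}$ for every $r$ and every $\hat f$ independent of $\hat A$.
3. At any $\xi$, the weights $\zeta_i$ and the points $\Psi_i$ are computed at expected cost at most $C\mathsf c$.

Here $\nu,\ell,C,C_r$ are uniform over the family. An operator of size $1$ and cost $1$ is called *cheap*.

In particular, $\hat A\varphi(\xi)$ is an unbiased estimator of $A\varphi(\xi)$ with second moment $O(\mathsf s^2)$. Three rules follow directly from the definition.

- **Products.** Sizes multiply and costs add. We compose independent estimators, and evaluate the inner one at the $\nu$ points of the outer one with *the same random numbers*.
- **Sums.** Let $A=\sum_jA_j$, where $A_j$ has size $\mathsf s_j$ and cost $\mathsf c_j$, with uniform constants. Draw $j$ from a law $\pi$ and return $\hat A_j/\pi_j$. This gives size $(\sum_j\mathsf s_j^2/\pi_j)^{1/2}$ and cost $\sum_j\pi_j\mathsf c_j$. Integrals are treated likewise. With $\pi$ uniform, a sum of $n$ terms of size $\mathsf s$ has size $n\mathsf s$.
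- **Roulette.** Return $\hat A/p$ with probability $p$, and $0$ otherwise. This gives size $\mathsf s\,p^{-1/2}$ and cost $1+p\,\mathsf c$.

The product rule worsens the constants, so we only ever nest it a bounded number of times. Infinite sums use one of two fixed laws on $\{0,1,\dots\}$, both sampled by inversion:
$$
\pi^{\rm g}_j\propto2^{-3j/2},\qquad \pi^{\rm p}_j=(1+j)^{-2}-(2+j)^{-2}\asymp(1+j)^{-3}.
$$

### 3.2. Building blocks

**Lemma 3.2.** Under Assumption 2.2, the following hold.

(a) The operator $\Pi$ is cheap. For every $q$, the operators $N_j=P_0^j-\Pi$ have cost $1$ and size $(1+j)^{-q}$. The operator $\Gamma=\sum_{j\ge0}N_j$ is cheap and satisfies
$$
(\mathrm{Id}-P_0)\Gamma=\Gamma(\mathrm{Id}-P_0)=\mathrm{Id}-\Pi .
$$

(b) There are cheap operators $P_i$ and $R_k(\delta)$ such that $P_\delta=\sum_{i<k}\delta^iP_i+\delta^kR_k(\delta)$ for every $k\geq1$. Moreover $\Pi P_1\Pi=0$.

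(c) For $\delta>0$ and $n\delta^2\le T$, the operator $P_\delta^n$ has size $1$ and cost $1+n$.

*Proof.* (a) Let $W_i(x,w)$ be the fast variable after $i$ steps with $\delta=0$, and let $w'=g(0,\xi,U')$ for an independent input $U'$. We estimate $(P_0^i-P_0^{i+1})f$ by
$$
f(x,W_i(x,w))-f(x,W_i(x,w'))=-\int_0^1\partial_s f\big(x,W_i(x,w+s(w'-w))\big)\,ds .
$$
Differentiate the integrand any number of times in $\xi$. Every resulting term contains a derivative of $W_i$ with at least one direction in the $w$-space. By Lemma A.1 and Hölder's inequality, the size is $(1+i)^{-q}$ for every $q$. The cost is $1+i$.

Now $N_j=\sum_{i\ge j}(P_0^i-P_0^{i+1})$. Drawing $i$ from $\pi^{\rm p}$, and returning $0$ if $i<j$, gives the claim for $N_j$. It follows that $\Pi=\mathrm{Id}-N_0$ and $\Gamma$ are cheap. The identities for $\Gamma$ follow by telescoping.

(b) Let $F(\delta)=f(\Phi_\delta(\xi,U))$. In terms of divided differences,
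$$
P_if=\mathbb EF[0,\dots,0],\qquad R_k(\delta)f=\mathbb EF[0,\dots,0,\delta],
$$
with $i+1$ and $k$ zeros, respectively. Replace the zeros by the distinct nodes $0,h_l,2h_l,\dots$, with $h_l=2^{-l}/(i+1)$ in the first case and $h_l=2^{-l}\delta/k$ in the second. The result $F_l$ uses a bounded number of calls to the time-stepper, all with the same $U$.

By the Hermite–Genocchi formula, a divided difference of order $i$ is an average of $F^{(i)}/i!$ over convex combinations of the nodes. Hence $F_0$ has size $1$, and $F_{l+1}-F_l$ has size $2^{-l}$. We sum the telescoping series with $\pi^{\rm g}$.

Finally, $P_1\Pi f=\nabla_x(\Pi f)\cdot\mathbb E\,a(0,\cdot,U)$, so $\Pi P_1\Pi=0$ by Assumption 2.2(3).

(c) Use $f(\Xi_n(\xi))$, the chain rule and Lemma A.2. ∎

### 3.3. Multilevel simulation in the small parameter

Set $\bar P_\delta(n)=\Pi P_\delta^n\Pi$. Given $\delta$ and $n$, choose $l$ such that $2^l\delta\in(1/2,1]$. Level $j\in\{0,\dots,l\}$ is the same model with parameter $\delta_j=2^{l-j}\delta$, run for $n_j=\lfloor n4^{j-l}\rfloor$ steps. Then
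$$
P_\delta^n=N_n+\Delta_*+\sum_{j=0}^l\Delta_j, \tag{3.1}
$$
where
$$
\Delta_*=P_\delta^n-\bar P_\delta(n)-N_n,\qquad \Delta_0=\bar P_{\delta_0}(n_0),\qquad \Delta_j=\bar P_{\delta_j}(n_j)-\bar P_{\delta_{j-1}}(n_{j-1}).
$$
Lemma 4.3 below expresses $\Delta_*$ and $\Delta_j$, $j\ge1$, through building blocks and powers of $P$, with an explicit small factor.

**Algorithm 3.3.** At depth $0$, estimate $P_\delta^n$ by running $n$ steps. At depth $i\ge1$, proceed as follows.

- Draw $j$ from $\pi^{\rm g}$. If $j>l$, the correction is $0$.
- Otherwise estimate $\Delta_j$, and add an estimate of $\Delta_*$ if $j=l$. Use (4.2)–(4.4), and estimate each power of $P$ independently at depth $i-1$. The correction is this estimate divided by $\pi_j^{\rm g}$.
- Return the correction plus an estimate of $N_n$.

We will see that depths $0$, $1$ and $2$ have costs $\delta^{-2}$, $\delta^{-1/2}$ and $1$.

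## 4. Asymptotic variance reduction for slow–fast models

### 4.1. Notation and formal expansions

We work with formal power series in $\delta$ whose coefficients are cheap operators. One such series is $P(\delta)=\sum_i\delta^iP_i$. By Lemma 3.2(b), a polynomial identity between such series has the following consequence. If we replace $P(\delta)$ by $P_\delta$ and truncate the other series at order $k$, the identity holds up to $\delta^k$ times a cheap operator.

**Lemma 4.1.** There are series $J=\Pi+O(\delta)$, $H=\Pi+O(\delta)$ and $K=\Pi K\Pi=\Pi+\delta^2L+O(\delta^3)$ such that $J=J\Pi$, $H=\Pi H$ and
$$
PJ=JK,\qquad HP=KH. \tag{4.1}
$$
Moreover, $Q=\mathrm{Id}-JH$ is a projection that commutes with $P$.

*Proof.* We construct $G=\mathrm{Id}+O(\delta)$ such that $G^{-1}PG$ commutes with $\Pi$. Suppose that the coefficients of order less than $i$ already commute with $\Pi$, and let $B$ be the coefficient of order $i$. Conjugation by $\mathrm{Id}+\delta^iB'$ keeps the lower coefficients and replaces $B$ by $B+P_0B'-B'P_0$. For the cheap operator $B'=\Gamma B\Pi-\Pi B\Gamma$, we have
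$$
P_0B'-B'P_0=-(\mathrm{Id}-\Pi)B\Pi-\Pi B(\mathrm{Id}-\Pi).
$$
So the new coefficient commutes with $\Pi$, and $G$ is obtained by induction.

Take $J=G\Pi$, $H=\Pi G^{-1}$ and $K=\Pi G^{-1}PG\Pi$. The coefficient of $\delta$ in $K$ is $\Pi P_1\Pi=0$, and $Q=G(\mathrm{Id}-\Pi)G^{-1}$. ∎

The operator $L$ is the homogenized generator. The algorithm does not need a formula for it.

### 4.2. Analysis of cost and variance

**Theorem 4.2.** Let Assumption 2.2 hold, and let $T>0$ and $k\ge1$. Uniformly in $\epsilon\in(0,1]$ and $n\le T/\epsilon^2$:

(i) The operator $P_\epsilon^n$ is cheap.

(ii) There are cheap operators $E_j(t)$, $t\in[0,T]$, independent of $\epsilon$, such that
$$
P_\epsilon^n-\sum_{j<k}\epsilon^jE_j(n\epsilon^2)
$$
has cost $1$ and size $\epsilon^k+(1+n)^{-k}$. The leading term $E_0(t)$ is the homogenized evolution, with $\partial_tE_0=LE_0$ and $E_0(0)=\Pi$.

The estimators call only the time-stepper and the observable. Their weights and sampling laws do not depend on the model.

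When $n\epsilon^2\ge t_0>0$, the remainder in (ii) therefore has an unbiased estimator with variance $O(\epsilon^{2k})$. The proof takes three lemmas. The first compares two consecutive levels.

**Lemma 4.3.** Let $\beta\ge0$, and suppose that $P_\delta^n$ has size $1$ and cost $\delta^{-\beta}$ whenever $n\delta^2\le T$. In that range, both
$$
P_\delta^n-\bar P_\delta(n)-N_n\qquad\text{and, for }\delta\le\tfrac12,\qquad \bar P_\delta(n)-\bar P_{2\delta}(\lfloor n/4\rfloor)
$$
have size $\delta$ and cost $\delta^{-\beta}$.

*Proof.* Write $R=R_1(\delta)=(P_\delta-P_0)/\delta$, and decompose
$$
P_\delta^n=\bar P_\delta(n)+P_\delta^n(\mathrm{Id}-\Pi)+(\mathrm{Id}-\Pi)P_\delta^n\Pi .
$$
In the last two terms, expand $P_\delta^n-P_0^n$ as a telescoping sum, in the two possible orders. This gives
$$
P_\delta^n-\bar P_\delta(n)-N_n=\delta\sum_{j<n}\big(P_\delta^{n-1-j}RN_j+N_jRP_\delta^{n-1-j}\Pi\big). \tag{4.2}
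$$
Drawing $j$ from $\pi^{\rm p}$ proves the first claim.

For the second claim, note that $K(\delta)^4=K(2\delta)+O(\delta^3)$. Let $\Theta$ be the truncation of $J(\delta)H(2\delta)$ at order $3$. By (4.1), there are cheap operators $B$ and $\Theta'$ such that
$$
P_\delta^4\Theta-\Theta P_{2\delta}=\delta^3B,\qquad \Theta=\Pi+\delta\Theta' .
$$
With $n'=\lfloor n/4\rfloor$, telescoping the first relation gives
$$
\bar P_\delta(4n')-\bar P_{2\delta}(n')=\Pi\Big(\delta^3\sum_{i<n'}P_\delta^{4i}BP_{2\delta}^{n'-1-i}+\delta\,\Theta'P_{2\delta}^{n'}-\delta\,P_\delta^{4n'}\Theta'\Big)\Pi. \tag{4.3}
$$
Since $n'\delta^3\le T\delta$, a uniform choice of $i$ gives size $\delta$. Finally, $(P_\delta-\mathrm{Id})\Pi=\delta R\Pi$, so
$$
\bar P_\delta(n)-\bar P_\delta(4n')=\delta\sum_{4n'\le i<n}\Pi P_\delta^iR\Pi, \tag{4.4}
$$
and this sum has at most three terms. ∎

**Lemma 4.4.** The operators $P_\delta^n$, for $n\delta^2\le T$, are cheap.

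*Proof.* Suppose that the hypothesis of Lemma 4.3 holds with exponent $\beta$. In (3.1), $\Delta_0$ is cheap because $n_0\le4T$. For $j\ge1$, the term $\Delta_j$ has size $2^{-j}$ and cost $2^{\beta j}$. The term $\Delta_*$ satisfies the same bounds with $j=l$.

Sampling with $\pi^{\rm g}$ gives a squared size of order $\sum_j4^{-j}2^{3j/2}<\infty$, and a cost of order
$$
\sum_{j\le l}2^{(\beta-3/2)j}.
$$
By Lemma 3.2(c) we may start from $\beta=2$, and we obtain the cost $\delta^{-1/2}$. The hypothesis thus holds with $\beta=1/2$. A second application gives a bounded cost. ∎

**Lemma 4.5.** The limit $e^{tL}:=\lim_j\bar P_{2^{-j}}(\lfloor t4^j\rfloor)$ exists and is cheap, uniformly in $t\le T$. It satisfies $e^{tL}=\Pi+\int_0^tLe^{sL}\,ds$.

*Proof.* By Lemmas 4.3 and 4.4, consecutive terms differ by an operator of size $2^{-j}$ and cost $1$. Summing with $\pi^{\rm g}$ shows that the limit is cheap. On each test function, the convergence holds in every $C^r$ norm, uniformly in $t$.

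Truncating (4.1) gives $HP_\delta=(\mathrm{Id}+\delta^2L)H+O(\delta^3)$. Multiply on the right by $P_\delta^i\Pi$, sum over $i<n$, and use $H=\Pi+O(\delta)$. We obtain
$$
\bar P_\delta(n)=\Pi+\delta^2\sum_{i<n}L\bar P_\delta(i)+O(\delta).
$$
Now let $\delta=2^{-j}\to0$. ∎

*Proof of Theorem 4.2.* Part (i) is Lemma 4.4. For (ii), write $\delta=\epsilon$ and split $P_\delta^n=P_\delta^nJH+P_\delta^nQ$.

*Step 1: the slow part.* In the algebra with unit $\Pi$, write $K=\exp(\delta^2\Lambda)$, where $\Lambda=L+\sum_{i\ge1}\delta^iL_i$. Let $H_j$ be the coefficients of $H$, and define recursively
$$
u_j(t)=e^{tL}H_j+\sum_{i=1}^j\int_0^te^{(t-s)L}L_i\,u_{j-i}(s)\,ds .
$$
These operators are cheap. By Lemma 4.5, the series $u=\sum_j\delta^ju_j$ satisfies $\partial_tu=\Lambda u$ and $u(0)=H$. All time derivatives of the $u_j$ are therefore cheap, and formally $u(t+\delta^2)=Ku(t)$.

From now on, truncate $J$, $H$ and $u$ at order $k+2$, and let $Q=\mathrm{Id}-JH$. Taylor's formula in $t$ and (4.1) give
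$$
P_\delta Ju(t)-Ju(t+\delta^2)=\delta^{k+2}B(t),
$$
with $B(t)$ cheap. Hence
$$
P_\delta^nJH-Ju(n\delta^2)=\delta^{k+2}\sum_{i<n}P_\delta^iB\big((n-1-i)\delta^2\big).
$$
The right side has size $\delta^k$ and cost $1$. We define $E_j(t)$ as the coefficient of $\delta^j$ in $Ju(t)$. In particular, $E_0(t)=e^{tL}$.

*Step 2: the fast part.* Let $N=P_0-\Pi$, so that $N^j=N_j$ for $j\ge1$. Formally, $PQ=Q(QPQ)$ and $QPQ=N+O(\delta)$. There are thus cheap operators $B$ and $B'$ such that
$$
P_\delta Q=Q(N+\delta B)+\delta^kB'.
$$
The operators $Q_n=P_\delta^nQ$ satisfy $Q_{n+1}=Q_nN+\delta Q_nB+\delta^kP_\delta^nB'$. Solving this recursion,
$$
Q_n=QN^n+\delta\sum_{j<n}Q_{n-1-j}BN^j+\delta^k\sum_{j<n}P_\delta^{n-1-j}B'N^j. \tag{4.5}
$$

We claim, by induction on $i=0,\dots,k$, that $Q_n$ has cost $1$ and size $\delta^i+(1+n)^{-q}$ for every $q$. The case $i=0$ is Lemma 4.4. For the induction step, insert the estimator of step $i$ in (4.5) and draw $j$ from $\pi^{\rm p}$. For every large $q$, the first sum has squared size at most
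$$
C\delta^2\sum_{j<n}(1+j)^{3-2q}\big(\delta^i+(n-j)^{-q}\big)^2\le C\big(\delta^{2i+2}+(1+n)^{3-2q}\big).
$$
The other two terms have sizes $(1+n)^{-q}$ and $\delta^k$. Since $q$ is arbitrary, the claim follows. Its case $i=k$, together with Step 1, proves (ii). ∎

## 5. Asymptotic variance reduction for bacteria with internal state

Theorem 4.2 does not apply directly to the model of Section 2.1. At a fixed time, the trajectory is not a smooth function of the initial state, and the memory time $\theta$ may diverge. We apply Theorem 4.2 to the limit equation only, and handle the memory by a separate expansion.

In this section, constants may depend on $\alpha$, $d$, $d'$, $T$, $\varphi$ and the bounds in Assumption 2.1. The moments of $\mathcal M$ are taken as known. We also count the following as unit operations: evaluating a coefficient or one of its derivatives, evaluating $e^{-\sigma\tau^{-1}}$, and integrating the internal equation along one run. Direct simulation by thinning up to time $T/\epsilon^2$ then costs $O(\epsilon^{-2})$.

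**Theorem 5.1.** Let Assumption 2.1 hold, and let $\varphi\in C_b^\infty(\mathbb R^d)$ and $\bar t\le T$. The two quantities
$$
\mathbb E\varphi(X_{\bar t/\epsilon^2})\qquad\text{and}\qquad\mathbb E\varphi(X_{\bar t/\epsilon^2})-\mathbb E\varphi(X^0_{\bar t})
$$
have unbiased estimators whose expected cost is at most $C$, for all $\epsilon\in(0,1]$. Their second moments are at most $C$ and $C\omega^2$, respectively, where:

- $\omega=\epsilon$ in general;
- $\omega=\epsilon^{1+\alpha}$ if $\mathcal M$ is symmetric and $\mathbb E[V_0\mid X_0,Z_0]=0$.

### 5.1. Notation and memory expansion

Consider the Euler step
$$
x\mapsto x+\delta(2D/\lambda_0)^{1/2}U+\delta^2\lambda_0^{-1}DA_\epsilon(x)^T,
$$
with $U$ standard Gaussian. It satisfies Assumption 2.2 uniformly in $\epsilon$, with $\mathbb W$ a single point. Here $\Pi=\mathrm{Id}$, and the operator $L=P_2$ is (2.1). By Lemma 4.5, $e^{\bar tL}$ is cheap. By Itô's formula it is the semigroup of $X^0$. Differential operators with coefficients in $C_b^\infty$ are also cheap, by the divided differences of Lemma 3.2(b).

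We put
$$
u(t)=e^{\epsilon^2tL}\varphi,\qquad q_t(f)=\mathbb Ef(X_t),\qquad \Xi_t=(X_t,V_t,Z_t),\qquad \kappa=\epsilon\sqrt\theta=\epsilon^{(1+\alpha)/2}.
$$
Note that $\kappa\le\epsilon^\alpha$ and $\epsilon^2\le\kappa^2\le\epsilon$. Size and cost are defined for linear functionals of $\varphi$ as in Definition 3.1, with $r=0$.

Let $\psi(x,v,z)$ be a polynomial in $(v,z)$ with coefficients in $C_b^\infty(\mathbb R^d)$, and write $\langle\psi\rangle=\int\psi\,\mathcal M(dv)$. We split $\psi$ into three *types*:

- the slow part $\langle\psi\rangle(x,0)$;
- the memory part $\langle\psi\rangle-\langle\psi\rangle(x,0)$;
- the velocity part $\psi-\langle\psi\rangle$.

The last two types are called *fast*. Define
$$
\mathcal L_0\psi=-(\tau^{-1}z)\cdot\nabla_z\psi-\lambda_0(\psi-\langle\psi\rangle).
$$
Its semigroup $e^{\sigma\mathcal L_0}$ replaces $z$ by $e^{-\sigma\tau^{-1}}z$ and multiplies the velocity part by $e^{-\lambda_0\sigma}$. It preserves types and degrees in $z$. On coefficients, its norm is at most $Ce^{-\sigma/(C\theta)}$ for the memory type and $Ce^{-\lambda_0\sigma}$ for the velocity type.

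Fix an integer $k\ge5/\alpha$. Let $h_i$ and $\lambda_i$ be the homogeneous Taylor terms of degree $i$ in $z$. The generator of $\Xi_t$ is
$$
\mathcal L=\mathcal L_0+\mathsf A+\mathsf B+\sum_{i=2}^k\mathsf C_i+\sum_{i=1}^k\mathsf D_i+\mathsf R .
$$
Here $\mathsf R$ contains the Taylor remainders of $h$ and $\lambda$, which are $O(|z|^{k+1})$. The other *letters* are as follows.

| Letter | Action on $\psi$ | Change of degree in $z$ | Types |
|---|---|---|---|
| $\mathsf A$ | $\epsilon v\cdot\nabla_x\psi$ | $0$ | slow or memory to velocity; velocity to any type |
| $\mathsf B$ | $\epsilon(\nabla S\,v)\cdot\nabla_z\psi$ | $-1$ | memory to velocity; velocity to any type |
| $\mathsf C_i$ | $\theta^{-1}h_i\cdot\nabla_z\psi$ | $i-1$ | preserves each fast type |
| $\mathsf D_i$ | $-\lambda_i(z)(\psi-\langle\psi\rangle)$ | $i$ | preserves the velocity type, annihilates the others |

A *word* $\gamma=(\mathsf w_1,\dots,\mathsf w_l)$ is a sequence of letters starting with $\mathsf A$. Each letter is followed by the projection on one type, and the first $l-1$ types are fast. The last letter may also be $\mathsf R$, without projection. For $\sigma\in\mathbb R_+^{l-1}$, let $|\sigma|=\sum_i\sigma_i$ and define, on functions of $x$,
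$$
\mathcal K_\gamma(\sigma)=\mathsf w_l\,e^{\sigma_{l-1}\mathcal L_0}\cdots\mathsf w_2\,e^{\sigma_1\mathcal L_0}\,\mathsf w_1 .
$$
This is an explicit differential operator in $x$. Words for which it vanishes are discarded. Unless the word ends with $\mathsf R$, the coefficients are homogeneous in $z$, of some degree $m$.

Let $p$ be the number of letters $\mathsf A$ or $\mathsf B$, and call $p+m$ the *order* of the word. The letter $\mathsf B$ preserves the order, and the letters $\mathsf A$, $\mathsf C_i$, $\mathsf D_i$ increase it. Hence only finitely many words have order less than $k$. We use three finite sets of words:

- $\mathcal O$, the words of order less than $k$ that end in a fast type;
- $\mathcal C$, their extensions by one letter that end in the slow type;
- $\mathcal R$, their remaining extensions by one letter that do not belong to $\mathcal O$.

For $t\le T/\epsilon^2$, set
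$$
\mathcal T_\gamma=\int_0^t\!dr\int_{|\sigma|\le t-r}\mathbb E\big[\mathcal K_\gamma(\sigma)u(t-r-|\sigma|)(\Xi_r)\big]\,d\sigma,
$$
$$
\mathcal I_\gamma=\int_{|\sigma|+s\le t}\mathbb E\big[e^{s\mathcal L_0}\mathcal K_\gamma(\sigma)u(t-s-|\sigma|)(\Xi_0)\big]\,ds\,d\sigma .
$$

**Lemma 5.2.** We have
$$
q_t(\varphi)-q_0(u(t))=\sum_{\gamma\in\mathcal O}\mathcal I_\gamma+\sum_{\gamma\in\mathcal C\cup\mathcal R}\mathcal T_\gamma-\epsilon^2\int_0^tq_r(Lu(t-r))\,dr. \tag{5.1}
$$

*Proof.* Dynkin's formula for $u(t-r,X_r)$ shows that the left side equals $\mathcal T_{(\mathsf A)}$ minus the last term of (5.1). For a polynomial $\psi$, it also gives
$$
\mathbb E\psi(\Xi_r)=\mathbb E\big[e^{r\mathcal L_0}\psi(\Xi_0)\big]+\int_0^r\mathbb E\big[(\mathcal L-\mathcal L_0)e^{(r-r')\mathcal L_0}\psi(\Xi_{r'})\big]\,dr' .
$$
For $\gamma\in\mathcal O$, this means that $\mathcal T_\gamma=\mathcal I_\gamma+\sum_{\gamma'}\mathcal T_{\gamma'}$, where $\gamma'$ runs over the extensions of $\gamma$ by one letter. Apply this to each word of $\mathcal O$ in turn. ∎

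### 5.2. Analysis of the variance

The next lemma controls the powers of the diverging time $\theta$.

**Lemma 5.3.** Consider one of the above words that does not end with $\mathsf R$. Let $e$ be the number of its letters that pass from the velocity type to the memory type. The coefficients of $\mathcal K_\gamma(\sigma)$ and their $x$-derivatives are bounded by
$$
C\epsilon^p\theta^e\,\varpi_\gamma(\sigma),
$$
where $\varpi_\gamma$ is an explicit product of exponential probability densities. For $\gamma\in\mathcal O$, the same holds for $e^{s\mathcal L_0}\mathcal K_\gamma(\sigma)$, with a density in $(\sigma,s)$. Moreover $2e\le p$, and $2e\le p-2$ if $\gamma\in\mathcal C$.

*Proof.* Each $\mathsf A$ or $\mathsf B$ contributes a factor $\epsilon$. A propagation of velocity type contributes a constant times an exponential density. A propagation of memory type contributes $C\theta$ times an exponential density. It follows either one of the $e$ letters of the statement, or a letter $\mathsf C_i$, whose factor $\theta^{-1}$ cancels this $\theta$. The remaining factors $\theta^{-1}$ are at most $1$.

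Only $\mathsf A$ and $\mathsf B$ can enter or leave the velocity type, and each exit is preceded by its own entry. This gives $2e\le p$. A word of $\mathcal C$ has one further exit, to the slow type. ∎

**Lemma 5.4.** Let $\mathcal C_2$ be the set of words of $\mathcal C$ with $p=2$. Then
$$
\sum_{\gamma\in\mathcal C_2}\int\mathcal K_\gamma(\sigma)\,d\sigma=\epsilon^2L .
$$

*Proof.* The final degree must be $0$, so the only such words are $(\mathsf A,\mathsf A)$ and $(\mathsf A,\mathsf D_1,\mathsf B)$. Since $\lambda_1(z)=-b\cdot z$, their operators are
$$
\epsilon^2e^{-\lambda_0\sigma_1}D:\nabla^2\qquad\text{and}\qquad\epsilon^2e^{-\lambda_0(\sigma_1+\sigma_2)}\,b^Te^{-\sigma_2\tau^{-1}}\nabla S\,D\nabla .
$$
Integration gives (2.1). ∎

*Proof of Theorem 5.1.* We estimate the terms of (5.1) by drawing the time variables from the densities of Lemma 5.3, and $r$ uniformly in $[0,t]$.

*Step 1: initial terms.* For $\gamma\in\mathcal O$, the functional $\mathcal I_\gamma$ has cost $1$ and size $\epsilon^p\theta^e$. This is $\epsilon$ if $p=1$, and at most $\kappa^2$ if $p\ge2$. When $p=1$, the integrand is linear in $V_0$, so the term vanishes if $\mathbb E[V_0\mid X_0,Z_0]=0$. In both cases of the theorem, the sum of these terms has size $\omega$.

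*Step 2: remainders.* A word of $\mathcal R$ has order at least $k$ or ends with $\mathsf R$. We have $|Z_r|\le C\epsilon^\alpha$ and $\epsilon^p\theta^e\le\kappa^p\le\epsilon^{\alpha p}$. In either case, direct simulation of $\Xi_r$ therefore gives size $\epsilon^{\alpha k-2}\le\epsilon^3$ and cost $\epsilon^{-2}$. After a roulette with probability $\epsilon^2$, the size is $\epsilon^2\le\omega$ and the cost is $1$.

*Step 3: words ending in the slow type.* For $\gamma\in\mathcal C$, the term $\mathcal T_\gamma$ is an average of functionals $q_r(B\varphi)$. Here $B$ has cost $1$ and size $\epsilon^{p-2}\theta^e$. For $p\ge4$ this is at most $\kappa^{p-2}\le\kappa^2$.

For $p=3$ we have $e=0$, so the size is $\epsilon$. If $\mathcal M$ is symmetric, these terms vanish. Indeed, the reflection $v\mapsto-v$ anticommutes with $\mathsf A$ and $\mathsf B$ and commutes with all other factors, while both the input and the output are independent of $v$.

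By Lemma 5.4, the words with $p=2$ and the last term of (5.1) add up to
$$
\sum_{\gamma\in\mathcal C_2}\int_0^t\!dr\int q_r\Big(\mathcal K_\gamma(\sigma)\big[\mathbf 1_{|\sigma|\le t-r}\,u(t-r-|\sigma|)-u(t-r)\big]\Big)\,d\sigma .
$$
These words have $|\mathcal K_\gamma(\sigma)|\le C\epsilon^2e^{-\lambda_0|\sigma|}$ at the level of coefficients. On the set $|\sigma|\le t-r$, the bracket equals
$$
-\epsilon^2\int_0^{|\sigma|}Lu(t-r-s)\,ds,
$$
which leads to size $t\epsilon^4\le T\epsilon^2$. On the complementary set, $r$ lies in an interval of length at most $|\sigma|$. Drawing $r$ uniformly in that interval leads to size $\epsilon^2$.

*Step 4: conclusion.* We have obtained an identity of the form
$$
q_t=q_0\,e^{\epsilon^2tL}+\mathcal E_t+\int q_{r(\iota)}B(\iota)\,\pi(d\iota). \tag{5.2}
$$
The functional $\mathcal E_t$ has size $\omega$ and cost $1$. The index $\iota$, which collects the word and the time variables, is drawn from $\pi$ at bounded cost, and $r(\iota)\le t$. The operator $B(\iota)$ has cost $1$, and the root mean square of its size is $O(\omega)$.

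First estimate $q_r$ in (5.2) by direct simulation. The integral then has size $\omega$ and cost $\epsilon^{-2}$. A roulette with probability $\epsilon^2$ turns this into size $\omega/\epsilon\le1$ and cost $1$. So $q_t$ is cheap for all $t\le T/\epsilon^2$, which is the first assertion.

Now use this cheap estimator for $q_r$ in (5.2). Then $q_t-q_0\,e^{\epsilon^2tL}$ has size $\omega$ and cost $1$, which is the second assertion. ∎

### 5.3. Discussion of sharpness

**The exponent $1+\alpha$ cannot be improved.** The second moment of an unbiased estimator is at least the square of its mean. It therefore suffices to exhibit deviations of order $\epsilon^{1+\alpha}$. Take $d=d'=1$, $\lambda_0=1$, $h=0$, $\tau=\theta$, $\varphi=\cos$ and $X_0=Z_0=0$. Let $V_0$ be uniform on $\{-1,1\}$.

For $\alpha=1$, take $S$ constant. Then $y(t)=\mathbb E\cos X_t$ solves $y''+y'+\epsilon^2y=0$, with $y(0)=1$ and $y'(0)=0$. For $\bar t>0$, the deviation is $\epsilon^2(1-\bar t)e^{-\bar t}+O(\epsilon^4)$.

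For $\alpha<1$, take $S(x)=x$ and $\lambda(z)=1+z^2$ on the range of $Z$. Since $Z_0=0$, only words with $m=0$ contribute initial terms. These end in the velocity type, so $2e\le p-1$, and their contribution is $o(\kappa^2)$. By Steps 2 and 3, all other terms are $o(\kappa^2)$ as well, except for the words of $\mathcal C$ with $p=4$ and $e=1$.

There are three such words: $\mathsf A,\mathsf D_2$, followed by an arrangement of $\mathsf A,\mathsf B,\mathsf B$. Each integrates to $-(c_\gamma+o(1))\,\epsilon^4\theta\,\partial_x^2$, with $c_\gamma>0$. By Theorem 5.1, we may replace $q_r$ by $q_0e^{\epsilon^2rL}$ in these terms. The deviation is thus $(c+o(1))\,\bar te^{-\bar t}\epsilon^{1+\alpha}$, with $c>0$.

**The complexity $\eta^{-2}$ cannot be improved.** Averaging independent copies in Theorem 4.2 gives root mean square error $\eta$ at cost $O(\eta^{-2})$. A standard two-point argument gives the matching lower bound.

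**Proposition 5.5.** Fix $\epsilon\in(0,1]$ and $\eta\le1/128$. Consider the time-steppers $x\mapsto x+\delta^2U$, where $U$ is Bernoulli with unknown parameter $p$. Let $n=\lfloor\epsilon^{-2}\rfloor$. An algorithm that computes $P_\epsilon^n\sin(0)$ with root mean square error $\eta$ for every $p$ makes at least $c\eta^{-2}$ calls on average when $p=1/2$.

*Proof.* The derivative of the target with respect to $p$ is at least $n\epsilon^2\cos1\ge1/4$. The targets for $p=1/2$ and $p=1/2+32\eta$ therefore differ by at least $8\eta$. By Chebyshev's inequality, the algorithm distinguishes these two values with error probability at most $1/16$. The relative entropy between the two laws of its observations is thus bounded below. Each call reveals at most one new input, so this entropy is at most $C\eta^2$ times the expected number of calls. ∎

## 6. Conclusions and discussion

In the diffusive scaling, vanishing variance and a cost independent of $\epsilon$ can be achieved together, and without bias. In particular, a deviation from the Keller–Segel equation of the order given by Theorem 5.1 can be computed to fixed relative accuracy with a bounded expected number of operations.

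The results have several limitations. The coefficients and observables must be smooth, although each statement uses only finitely many derivatives. Theorem 4.2 treats the time-stepper as the exact model and assumes a bounded, contracting fast variable. The bounds concern expected cost in exact arithmetic. We have not optimized the constants, studied round-off in the divided differences, or run numerical experiments. Finally, the chemoattractant is prescribed. When it is produced by the bacteria the evolution becomes nonlinear, and that case remains open.

## References

1. R. Erban and H. G. Othmer, From individual to collective behavior in bacterial chemotaxis, *SIAM J. Appl. Math.* 65 (2004).
2. M. Rousset and G. Samaey, Individual-based models for bacterial chemotaxis in the diffusion asymptotics, arXiv:1111.5140.
3. M. Rousset and G. Samaey, Simulating individual-based models of bacterial chemotaxis with asymptotic variance reduction, arXiv:1111.5321.
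4. G. Dimarco, L. Pareschi and G. Samaey, Asymptotic-preserving Monte Carlo methods for transport equations in the diffusive limit, *SIAM J. Sci. Comput.* 40 (2018).
5. E. Løvbak, G. Samaey and S. Vandewalle, A multilevel Monte Carlo method for asymptotic-preserving particle schemes in the diffusive limit, arXiv:1907.04610.
6. E. Løvbak and G. Samaey, Accelerated simulation of Boltzmann-BGK equations near the diffusive limit with asymptotic-preserving multilevel Monte Carlo, arXiv:2205.12130.
7. B. Mortier, P. Robbe, M. Baelmans and G. Samaey, Multilevel asymptotic-preserving Monte Carlo for kinetic-diffusive particle simulations of the Boltzmann-BGK equation, arXiv:2004.04071.
8. N. Vauchelet and S. Yasuda, Numerical scheme for kinetic transport equation with internal state, arXiv:2006.05710.
9. I. G. Kevrekidis et al., Equation-free, coarse-grained multiscale computation, *Commun. Math. Sci.* 1 (2003).
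10. W. E, D. Liu and E. Vanden-Eijnden, Analysis of multiscale methods for stochastic differential equations, *Comm. Pure Appl. Math.* 58 (2005).
11. C.-E. Bréhier, Uniform strong and weak error estimates for numerical schemes applied to multiscale SDEs in a Smoluchowski–Kramers diffusion approximation regime, arXiv:2208.00447.
12. M. B. Giles, Multilevel Monte Carlo path simulation, *Oper. Res.* 56 (2008).
13. C.-H. Rhee and P. W. Glynn, Unbiased estimation with square root convergence for SDE models, *Oper. Res.* 63 (2015).
14. P. W. Glynn and C.-H. Rhee, Exact estimation for Markov chain equilibrium expectations, *J. Appl. Probab.* 51A (2014).
15. E. Vanden-Eijnden, On HMM-like integrators and projective integration methods for systems with multiple time scales, *Commun. Math. Sci.* 5 (2007).
16. A. Alfonsi and V. Bally, A generic construction for high order approximation schemes of semigroups using random grids, arXiv:1905.08548.
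17. G. Papanicolaou, D. Stroock and S. R. S. Varadhan, Martingale approach to some limit theorems, *Duke Turbulence Conference* (1977).
18. T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966.
19. R. Zwanzig, *Nonequilibrium Statistical Mechanics*, Oxford University Press, 2001.
20. P. Diaconis and D. Freedman, Iterated random functions, *SIAM Rev.* 41 (1999).
21. D. L. Burkholder, Sharp inequalities for martingales and stochastic integrals, *Astérisque* 157–158 (1988).

## Appendix A. Technical lemmas used in the proof of Lemma 3.2

Let $\partial$ denote a derivative of order at least one with respect to the initial state, along fixed unit directions. For $p\ge2$, put $\rho_p=\|\rho(U)\|_{L^p}$. Since $\rho\le1$, we have $\rho_p^p\le\mathbb E\rho<1$.

**Lemma A.1.** Let $\delta=0$. Then $\sup_n\|\partial W_n\|_{L^p}<\infty$. If one of the directions lies in the $w$-space, then $\|\partial W_n\|_{L^p}\le Cc^n$, where $c<1$ depends on $p$ and on the order of $\partial$.

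*Proof.* We use induction on the order, for all $p$ simultaneously. By the chain rule,
$$
\partial W_{n+1}=\partial_wg\;\partial W_n+\partial_xg\;\partial X_n+F_n. \tag{A.1}
$$
Here $F_n$ is a finite sum of derivatives of $g$ applied to derivatives of $\Xi_n$ of lower order. The new input is independent of $\Xi_n$, so
$$
\|\partial W_{n+1}\|_{L^p}\le\rho_p\|\partial W_n\|_{L^p}+C\|\partial X_n\|_{L^p}+\|F_n\|_{L^p}. \tag{A.2}
$$
Since $X_n=x$, the last two terms are bounded by the induction hypothesis and Hölder's inequality. This proves the first claim.

If one direction lies in the $w$-space, then $\partial X_n=0$. Each term of $F_n$ then contains a lower order derivative of $W_n$ along that direction. So $\|F_n\|_{L^p}$ decays geometrically, and (A.2) gives the second claim. ∎

**Lemma A.2.** For $\delta\in(0,1]$ and $n\delta^2\le T$, we have $\|\partial\Xi_n\|_{L^p}\le C$.

*Proof.* Let $\bar a=\mathbb E\,a(0,\cdot,U)$ and $\chi=\Gamma\bar a$. Apply Lemma 3.2(a), which relies only on Lemma A.1, to $e\cdot\bar a$ for unit vectors $e$. This shows that $\chi$ has bounded derivatives, with bounds independent of the dimensions. The centering condition gives $\chi-P_0\chi=\bar a$. Define
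$$
f_1(\xi,U)=a(0,\xi,U)+\chi(\Phi_0(\xi,U))-\chi(\xi),
$$
$$
f_2(\xi,U)=\delta^{-1}\big[a(\delta,\xi,U)-a(0,\xi,U)+\chi(\Phi_\delta(\xi,U))-\chi(\Phi_0(\xi,U))\big].
$$
Then $\mathbb Ef_1(\xi,U)=0$ for every $\xi$. The derivatives of $f_1$ and $f_2$ in $\xi$ are bounded, uniformly in $\delta$, by variables with finite moments of all orders. Moreover,
$$
X_n=x+\delta\chi(\xi)-\delta\chi(\Xi_n)+\delta\sum_{i<n}f_1(\Xi_i,U_{i+1})+\delta^2\sum_{i<n}f_2(\Xi_i,U_{i+1}). \tag{A.3}
$$

We again use induction on the order of $\partial$, and set $y_n=1+\max_{i\le n}\|\partial X_i\|_{L^p}$. Inequality (A.2) holds for every $\delta$, and gives $\|\partial W_n\|_{L^p}\le Cy_n$.

After differentiating (A.3), the terms of the first sum are still martingale differences. For martingale differences $d_i$ in a Hilbert space and $p\ge2$, Burkholder's inequality [21] gives
$$
\Big\|\sum_i d_i\Big\|_{L^p}^2\le C_p\sum_i\|d_i\|_{L^p}^2 .
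$$
Therefore
$$
y_n\le C+C\delta y_n+C\Big(\delta^2\sum_{i<n}y_i^2\Big)^{1/2}+C\delta^2\sum_{i<n}y_i .
$$
For $\delta\le\delta_*:=1/(2C)$, the second term can be absorbed in the left side. The Cauchy–Schwarz inequality then gives $y_n^2\le C'+C'\delta^2\sum_{i<n}y_i^2$, and the discrete Gronwall lemma concludes. For $\delta>\delta_*$, the number of steps is at most $T/\delta_*^2$, and the bound follows directly from the chain rule. ∎
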